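# How much independence does a random graph need? Jumbledness and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Nussboim proved that logarithmic independence of the edges forces a random graph to be optimally jumbled. We prove the converse at every density $\Omega(\log N/N)\le p\le 1/2$, and we find the worst-case jumbledness exponent for fixed $k$ and $p$. We also determine, for every $k\ge4$, the density at which $k$-wise independence forces connectivity, a perfect matching and a Hamilton cycle. The exact classical thresholds hold as soon as $k\ge 2\log N$, and the constant $2$ is best possible.

## 1. Introduction

A *$(k,p)$-graph* is a random graph on $N$ vertices whose edge indicators are $k$-wise independent with mean $p$. The parameters may depend on $N$. Logarithms are natural, and "whp" means with probability tending to $1$. Throughout,
$$d=pN,\qquad r=\lfloor k/2\rfloor .$$
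The *jumbledness* $\alpha(G)$ is the least $\alpha$ such that
$$\big|e(U,V)-p|U||V|\big|\le\alpha\sqrt{|U||V|}$$
for all vertex sets $U,V$. Edges inside $U\cap V$ count twice.

### Previous results

The main theorem of Alon and Nussboim [1], for $p\le 1/2$, says that whp $\alpha=O(\sqrt d)$ if $k\ge\log_2N$ and $d\ge K\log N$ for a large constant $K$. For $k\ge4$ it gives $\alpha\le\omega N^{1/4}\sqrt d$ for any $\omega\to\infty$. For $k\ge4\log_2N$, they deduced connectivity at $d\ge K\log N$ and Hamiltonicity at $d\ge\log_2^2N$. Their counterexample for these properties has $k=2$.

Later work improves the positive side.

- The moment comparison of Bandeira and van Handel [2] gives an upper bound for every $k$, stated as Theorem 1(a) below.
- Doron, Murtagh, Vadhan and Zuckerman [3] proved a similar tradeoff for spectral sparsification. Their lower bounds for large $k$ sample from graphs of large girth, rather than from the complete graph.
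- Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [4] proved that expanders are Hamiltonian. With the moment bounds, this gives Hamiltonicity when $k,d\ge K\log N$, and also when $k$ is fixed and $d\gg N^{1/r}$.

I regard all these consequences as known. I know of no previous matching lower bounds for general $k$, and of no sharp threshold in this model at this level of independence.

### Results

**Theorem 1.** There are absolute constants $K,c>0$ such that the following holds for $k\ge2$, $p\le1/2$ and $d\to\infty$.

**(a)** For every $(k,p)$-graph, every integer $1\le s\le r$ and every $t\ge1$,
$$\Pr\big[\alpha>KtN^{1/(2s)}\sqrt{d+s}\,\big]\le t^{-2s}.$$

**(b)** Some $(k,p)$-graph whp satisfies
$$\alpha\ge c\min\{d,\ N^{1/(5k)}\sqrt d\}.$$

**(c)** If $k\ge4$ and $p$ are fixed, some $(k,p)$-graph whp satisfies
$$\alpha\ge c_{k,p}\,N^{1/2+1/(2r)}/\sqrt{\log N}.$$

Parts (b) and (c) are new. By (a) and (c), the worst-case jumbledness for fixed $k\ge4$ and $p$ is $N^{1/2+1/(2r)+o(1)}$. Parts (a) and (b) turn the Alon–Nussboim theorem into an equivalence.

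**Corollary 2.** Let $p\le1/2$ and $d=\Omega(\log N)$. Every $(k,p)$-graph whp has $\alpha=O(\sqrt d)$ if and only if $k=\Omega(\log N)$.

For sufficiency, use (a) with $s=\min\{r,\lfloor\log N\rfloor\}$ and $t=2$. For necessity, use (b) along a subsequence on which $k=o(\log N)$.

**Theorem 3.** Let $\mathcal P$ be connectivity, Hamiltonicity, or (for even $N$) having a perfect matching. For $k\ge4$ put
$$s=\min\{r,\lfloor\log N\rfloor\},\qquad d^*=\frac{s}{\mathrm e}N^{1/s}.$$

**(a)** Let $k\to\infty$ and fix $0<\eta<1$. If $d\ge(1+\eta)d^*$, every $(k,p)$-graph has $\mathcal P$ whp. If $d\le(1-\eta)d^*$, some $(k,p)$-graph has an isolated vertex whp.

**(b)** For fixed $k$, the same two conclusions hold when $d/d^*\to\infty$ and $d/d^*\to0$, respectively.

**Theorem 4.** Let $k\ge2\log N$.

- If $d-\log N\to\infty$, every $(k,p)$-graph is whp connected and, for even $N$, has a perfect matching.
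- If $d-\log N-\log\log N\to\infty$, every $(k,p)$-graph is whp Hamiltonian.

These are exactly the Erdős–Rényi and Komlós–Szemerédi thresholds for $G(N,p)$. The constant $2$ is optimal: if $k\sim2a\log N$ with $0<a<1$, then $d^*\sim a\mathrm e^{1/a-1}\log N$, and $a\mathrm e^{1/a-1}>1$. Theorems 3 and 4 are new, except for the positive half of Theorem 3(b).

**Notation.** We identify graphs with their edge sets. For edge variables $z_e$, write $z_H=\prod_{e\in H}z_e$. For $u\in\{\pm1\}^N$ and $e=ij$, write $u_e=u_iu_j$. The all-ones matrix is $J$.

## 2. Proof of Theorem 1(a)

We follow the comparison method of [2]. If $A$ is the adjacency matrix, then $\alpha\le\|A-pJ\|\le\|A-\mathbb EA\|+1$.

The trace of $(A-\mathbb EA)^{2s}$ has degree at most $k$, so we may compute its expectation with fully independent edges. By Jensen's inequality, this expectation is at most $\mathbb E\operatorname{tr}(A-A')^{2s}$, where $A'$ is an independent copy.

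Expand the trace into closed walks, and group walks that differ by a relabelling of vertices. Only walks using every edge an even number of times contribute. A class of such walks visits $v\le s+1$ vertices and contributes at most $N^v(2p)^{v-1}=N(2d)^{v-1}$.

Let $W$ be a symmetric random sign matrix with zero diagonal, of order $n=\lceil2d\rceil+s$. The same class contributes $n(n-1)\cdots(n-v+1)\ge n(2d)^{v-1}$ to $\mathbb E\operatorname{tr}W^{2s}$. Hence
$$\mathbb E\|A-\mathbb EA\|^{2s}\le N\,\mathbb E\|W\|^{2s}\le N(K_1n)^s.$$
The last step uses $s\le n$ and the standard estimate $\Pr[\|W\|>K_2(\sqrt n+t)]\le4\mathrm e^{-t^2}$. Markov's inequality finishes the proof. ∎

## 3. A rounding lemma

Both jumbledness lower bounds use the following lemma. Its correction step is the duality argument of O'Donnell and Zhao [5].

**Lemma 5.** Let $B_0\sim G(N,2p)$, $u\in\{\pm1\}^N$ and $m\in[-1,1]^{B_0}$ be jointly distributed, with $u$ independent of $B_0$. Let $a\to\infty$, and suppose that

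- **(R1)** $\displaystyle\delta^2:=9^k\sum_{H\subseteq B_0,\ 1\le|H|\le k}\mathbb E[m_H\mid B_0]^2\to0$ in probability;
- **(R2)** whp $\sum_{e\in B_0}m_eu_e\ge aN$.

Then some $(k,p)$-graph has $\alpha\ge a/3$ whp.

*Proof.* Given $B_0,u,m$, choose independent signs $y_e$ with means $m_e$. Let $G'=\{e\in B_0:y_e=1\}$, with adjacency matrix $A'$. Then
$$u^T(A'-pJ)u=\sum_{e\in B_0}y_eu_e+\sum_e(\mathbf 1_{e\in B_0}-2p)u_e-pN.$$
By Chebyshev's inequality and (R2), this is whp at least $(1-o(1))aN$. Splitting the vertices by the sign of $u$ shows that it is at most $2N\alpha(G')$. So $\alpha(G')\ge a/3$ whp.

Now fix $B_0$. Let $\mu$ be the conditional law of $y$, and let $\mathsf U$ be uniform on $\{\pm1\}^{B_0}$. For a polynomial $f$ of degree at most $k$, Bonami's inequality $\|f\|_4\le3^{k/2}\|f\|_2$ and Hölder's inequality give $\|f\|_2\le3^k\|f\|_1$, with norms taken under $\mathsf U$. Since $\mathbb E_\mu y_H=\mathbb E[m_H\mid B_0]$, Cauchy–Schwarz gives
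$$|\mathbb E_\mu f-\mathbb E_{\mathsf U}f|\le\delta\|f\|_1.$$
By Hahn–Banach there is a function $g$ with $|g|\le\delta$ and $\mathbb E_{\mathsf U}[gf]=\mathbb E_\mu f-\mathbb E_{\mathsf U}f$ for all such $f$. Therefore
$$\mu'=\frac{\mu+(\delta-g)\mathsf U}{1+\delta}$$
is a probability measure with the same moments as $\mathsf U$ up to degree $k$. Its total variation distance from $\mu$ is at most $\delta$.

Define $G$ like $G'$, using $\mu'$. Then $\Pr[H\subseteq G]=(2p)^{|H|}2^{-|H|}=p^{|H|}$ for $|H|\le k$, so $G$ is a $(k,p)$-graph. By (R1), it can be coupled to equal $G'$ whp. ∎

## 4. Proof of Theorem 1(b)

We plant a cut. Signed cycle counts are the classical way to detect such a planting, an idea going back to [6]. We add a term that cancels their bias, and show that what remains is small enough for Lemma 5.

If $k>(\log N)/50$, then $N^{1/(5k)}\le\mathrm e^{10}$ and $G(N,p)$ itself works: a vertex and its neighbourhood show that $\alpha\ge\sqrt d/3$ whp. So assume $k\le(\log N)/50$.

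### 4.1 The construction

Set
$$\theta=N^{1/(5k)},\qquad \varepsilon=\min\{1/4,\ \theta/\sqrt{2d}\},$$
$$D=2\lceil\log^2N\rceil,\qquad L=\lceil\log^3N\rceil,\qquad h=\lceil2\log_2L\rceil.$$
Sample $B_0\sim G(N,2p)$ and define $B\subseteq B_0$ as follows.

- **Case I:** $\varepsilon\le1/(4L)$. Put $B=B_0$.
- **Case II:** $\varepsilon>1/(4L)$. Delete every edge lying on a cycle of length at most $\min\{k,2h\}$.

In Case II we have $2d\le16L^2\theta^2$, so the expected number of deleted edges is at most
$$\sum_{j\le\min\{k,2h\}}(2d)^j\le2(16L^2)^{2h}\theta^{2k}=N^{2/5+o(1)}.$$
Thus $|B|=(1+o(1))dN$ whp in both cases.

Call a cycle *short* if its length is at most $k$. For $3\le j\le k$, define $c_j>0$ by
$$\sum_{i\text{ odd}}\binom ji c_j^i=\varepsilon^j.\tag{1}$$
In particular, $c_j\le\varepsilon^j/j$. Take independent uniform signs $x_e$ on the edges and $u_i$ on the vertices. For $e\in B$ put
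$$Q_e=x_e\sum_{C\ni e}c_{|C|}x_C,\qquad Z_e=x_e-Q_e+\varepsilon u_e,$$
where $C$ runs over the short cycles of $B$.

### 4.2 Three counting facts

Call a graph $F$ *admissible* if it is a nonempty union of short cycles and $|F|\le L$. Let $v(F)$ be its number of vertices. Let $\beta$ be the dimension of its binary cycle space, which is $|F|-v(F)$ plus the number of components.

**(F1)** $|F|\le k\beta$.

In a minimal cover of $F$ by short cycles, each cycle has a private edge. These cycles are therefore linearly independent.

**(F2)** There are at most $L^{12\beta}$ isomorphism types with a given $\beta$.

Suppress the vertices of degree two, leaving one loop for each component that is a cycle. At most $3\beta$ edges remain. Recording their endpoints and original lengths gives at most $(L^3+1)^{3\beta}$ possibilities.

**(F3)** The expected number of copies of $F$ in $B$, multiplied by $\varepsilon^{2|F|}$, is at most
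$$N^{v(F)-|F|}(2d\varepsilon^2)^{|F|}\le N^{v(F)-|F|+2\beta/5}.$$
This uses $B\subseteq B_0$, $2d\varepsilon^2\le\theta^2$ and (F1).

### 4.3 Cancellation

For $H\subseteq B$, let $b(H)=\mathbb E_{x,u}Z_H$.

**Lemma 6.** $\displaystyle\mathbb E\sum_{H\subseteq B,\ 1\le|H|\le k}b(H)^2=o(9^{-k})$.

*Proof.* A term in the expansion of $Z_H$ is specified by

- the set $S\subseteq H$ of edges where $\varepsilon u_e$ is chosen;
- the set $T\subseteq H\setminus S$ of edges where $-Q_e$ is chosen;
- a short cycle $C_e\ni e$ for each $e\in T$.

Its expectation vanishes unless all degrees of $S$ are even and $H\setminus S$ is the sum modulo $2$ of the cycles $C_e$. Call a choice satisfying these conditions a *diagram on $H$*. Its expectation, or *weight*, is $\varepsilon^{|S|}\prod_{e\in T}(-c_{|C_e|})$. Its *support* is $S\cup\bigcup_e C_e$. The support contains $H$ and is a union of short cycles with at most $k^2$ edges.

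Fix a support that has a cycle $C$ as a connected component. The graph $H\cap C$ has even degrees. It is nonempty, because $C$ is covered either by $S$ or by some $C_e$ with $e\in H$. Hence $C\subseteq H$.

Diagrams with this support split into a choice on $C$ and an unrelated choice on the other components, and their weights multiply. On $C$, either $C\subseteq S$, or $S\cap C=\emptyset$ and $|T\cap C|$ is odd, with $C_e=C$ for all $e\in T\cap C$. By (1), these choices have total weight zero. We may therefore discard all diagrams whose support has a component that is a cycle.

Expand $b(H)^2$ as a sum over pairs of remaining diagrams on $H$. The union $F$ of the two supports is admissible. Each of its components has cycle space of dimension at least two, so
$$\beta\ge2,\qquad |F|-v(F)\ge\beta/2.$$

Together, the sets $S$ and $C_e$ of the two diagrams cover every edge of $F$ at least twice. Indeed, each diagram covers every edge of $H$, and covers every other edge an even number of times. So the total power of $\varepsilon$ in the pair is at least $2|F|$.

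Fix $F$. For each of the two diagrams, record $S$ and the list of cycles $C_e$, padded to length $k$ with empty sets. There are at most $(2^\beta)^{2k+2}$ pairs of records. A record determines $H$, and leaves at most $\prod|C_e|$ choices for the marked edges $e\in C_e$. That factor is absorbed by $c_j\le\varepsilon^j/j$.

Thus the pairs with union $F$, summed over all $H$, have total absolute weight at most $4^{(k+1)\beta}\varepsilon^{2|F|}$. By (F2) and (F3),
$$\mathbb E\sum_Hb(H)^2\le\sum_{\beta\ge2}\big(4^{k+1}L^{12}N^{-1/10}\big)^\beta=O\big(16^kL^{24}N^{-1/5}\big).$$
Since $144^k\le N^{1/10}$, the lemma follows. ∎

### 4.4 The correction is bounded

**Lemma 7.** For large $N$, $\ \mathbb E\sum_{e\in B}Q_e^D\le N2^{-D}$.

*Proof.* We have $\mathbb E_xQ_e^D\le\sum\prod_{i=1}^D\varepsilon^{|C_i|}$. The sum is over tuples of short cycles through $e$ that cover every edge an even number of times. The union $F$ of such a tuple is connected and admissible, because $kD\le L$.

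Fix $F$ and $e$. We claim that there are weights $w_f\in[\varepsilon,1/4]$, for $f\in F$, with
$$\sum_{C:\ e\in C\subseteq F}w_C\le\frac12,\qquad\prod_{f\in F}w_f^{-2}\le16^{|F|}L^{12\beta}.\tag{2}$$

In Case I, give weight $1/(4L)$ to every edge meeting a vertex of degree at least three in $F$. There are at most $6\beta$ such edges. Give the other edges weight $1/4$. Trace a cycle starting with $e$ in a fixed direction. At each step, the possible next edges have total weight at most $1/4$. So the sum in (2) is at most $\sum_{j\ge3}4^{-j}$.

In Case II, give every edge weight $1/4$. If $k\le2h$, there are no short cycles and nothing to prove. Otherwise $B$ has girth greater than $2h$, so any two vertices are joined by at most one path of length at most $h$. A $j$-cycle of $F$ is then determined by a list of $\lceil j/h\rceil\le2j/h$ of its vertices. There are at most $L^{2j/h}\le2^j$ such cycles, so the sum is at most $\sum_{j\ge3}2^{-j}$. This proves (2).

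Every edge of $F$ is covered at least twice and $w_f\ge\varepsilon$, so
$$\prod_i\varepsilon^{|C_i|}\le\varepsilon^{2|F|}\prod_{f\in F}w_f^{-2}\prod_iw_{C_i}.$$
The tuples with given $F$ and $e$ therefore contribute at most $\varepsilon^{2|F|}16^{|F|}L^{12\beta}2^{-D}$. There are at most $L$ choices of $e$, and $v(F)-|F|=1-\beta$. By (F1)–(F3),
$$\mathbb E\sum_eQ_e^D\le2^{-D}NL\sum_{\beta\ge1}\big(16^kL^{24}N^{-3/5}\big)^\beta\le N2^{-D}.\qquad∎$$

### 4.5 Completing the proof

Let $R=\max_e|Q_e|$. Put $m_e=Z_e/3$ if $e\in B$ and $R\le1$, and put $m_e=0$ otherwise. Then $|m_e|\le1$.

When $R>1$, we have $|Z_e|/3\le R$. So for $H\subseteq B$ with $1\le|H|\le k$,
$$|\mathbb E[m_H\mid B_0]|\le|b(H)|+\mathbb E[R^D\mid B_0].$$
For $H\not\subseteq B$, the left side is zero. By Lemma 7, the last term is whp at most $N^22^{-D}$. There are at most $N^{2k}$ sets $H$, and $9^kN^{2k+4}4^{-D}\to0$. With Lemma 6, this proves (R1).

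Lemma 7 also gives $R\le1$ whp. On that event,
$$3\sum_em_eu_e=\varepsilon|B|+\sum_{e\in B}(x_e-Q_e)u_e.$$
Given $B_0$ and $x$, the last sum has mean zero and variance at most $4|B|$, since the $u_e$ are pairwise independent. As $\varepsilon^2dN\to\infty$, (R2) holds with $a=\varepsilon d/4$. Lemma 5 gives a $(k,p)$-graph with $\alpha\ge\varepsilon d/12$ whp. ∎

## 5. Proof of Theorem 1(c)

We create outlying eigenvalues in a Gaussian matrix without changing its moments of degree at most $k$. A related use of rotational invariance appears in [7]. Constants in this section may depend on $k$.

Let $W$ be a GOE matrix with off-diagonal variance $1$. Write $W=\sqrt N\,O\operatorname{diag}(x)O^T$, where $O$ is Haar orthogonal and independent of $x$. We use two standard facts [8]: whp $\max|x_i|\le3$, and the empirical moments of $x$ converge in probability to those of the semicircle law.

**Moving the eigenvalues.** Define $\Psi:\mathbb R^k\to\mathbb R^k$ by
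$$\Psi_j(a)=\frac1N\sum_{i=3}^N\Big(x_i+\sum_{l=0}^{k-1}a_lx_i^l\Big)^j,\qquad1\le j\le k.$$
Its Jacobian at $0$ converges in probability to $(j\sigma_{j-1+l})_{j,l}$, where $\sigma_t$ is the $t$-th semicircle moment. This matrix is invertible, because the Hankel moment matrix is positive definite. Whp the second derivatives of $\Psi$ on the unit ball are bounded by a constant.

By the quantitative inverse function theorem, there is a constant $\eta>0$ such that whp the image of the unit ball contains every point within sup-distance $\eta$ of $\Psi(0)$. Let $\mathcal A$ be the event that this holds and $\max|x_i|\le3$.

Put $\theta=cN^{1/(2r)}$, where $0<c<1$ and $2c^{2r}<\eta/2$. For $j\le k\le 2r+1$ and large $N$, on $\mathcal A$,
$$\big|x_1^j+x_2^j-\theta^j-(-\theta)^j\big|/N<\eta.$$
So on $\mathcal A$ we can choose $y\in\mathbb R^N$, as a measurable function of $x$, with
$$y_1=\theta,\qquad y_2=-\theta,\qquad\max_{i\ge3}|y_i|=O(1),\qquad\sum_iy_i^j=\sum_ix_i^j\quad(j\le k).$$
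Off $\mathcal A$, put $y=x$. Let $M=\sqrt N\,O\operatorname{diag}(y)O^T$.

For a graph $H$ with $1\le|H|\le k$, the average $\mathbb E_OM_H$ is a symmetric polynomial in $y$ of degree at most $k$. It therefore depends only on the first $k$ power sums, and
$$\mathbb EM_H=\mathbb EW_H=0.\tag{3}$$

**Truncation.** Let $D=2\lceil k\log N\rceil$. A uniform unit vector $z\in\mathbb R^n$ satisfies $\|\langle z,v\rangle\|_{L^D}\le\sqrt{D/n}\,|v|$. Given row $i$ of $O$, any other row is a uniform unit vector orthogonal to it. Hence, given $x\in\mathcal A$ and for $i\ne j$,
$$\|M_{ij}\|_{L^D}\le O(\sqrt D)\,\big\|1+\theta|O_{i1}|+\theta|O_{i2}|\big\|_{L^D}=O(\sqrt D).$$
Off $\mathcal A$ we have $M=W$, so the bound $O(\sqrt D)$ also holds unconditionally.

Choose $\Lambda=\Theta(\sqrt{\log N})$ with $\|M_{ij}\|_{L^D}\le\Lambda/\mathrm e$, and put $R=\max_{i\ne j}|M_{ij}|/\Lambda$. Then $\mathbb ER^D\le N^{2-2k}$. Set $m_e=M_e/\Lambda$ if $R\le1$, and $m_e=0$ otherwise. Take $B_0$ independent of everything else. By (3), $|\mathbb Em_H|\le\mathbb ER^D$. Since $N^{2k}N^{4-4k}\to0$, (R1) holds.

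**The cut.** Let $o_1,o_2$ be the first two columns of $O$, and let $u=\operatorname{sign}(o_1)$. Whp $\langle u,o_1\rangle^2=(2/\pi+o(1))N$, while $\mathbb E\langle u,o_2\rangle^2\le2$. So whp
$$u^TMu\ge\sqrt N\big(\theta\langle u,o_1\rangle^2-\theta\langle u,o_2\rangle^2-O(N)\big)=(2/\pi-o(1))\theta N^{3/2}.$$
Also $\operatorname{tr}M=\operatorname{tr}W=o(N)$ whp. It follows that $\sum_em_eu_e\ge\theta N^{3/2}/(4\Lambda)$ whp, where the sum is over all pairs. Restricting to $B_0$ and using Chebyshev's inequality gives (R2) with $a=p\theta\sqrt N/(3\Lambda)$. Lemma 5 completes the proof. ∎

## 6. Thresholds: the positive results

### 6.1 Tools

An $n$-vertex graph is a *$K$-expander* if

- every set $X$ with $|X|\le n/(2K)$ has at least $K|X|$ neighbours outside $X$, and
- any two disjoint sets of size at least $n/(2K)$ are joined by an edge.

We use three results from the literature.

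**Theorem A** [4]. For some constant $K$, every sufficiently large $K$-expander is Hamiltonian.

**Theorem B** (Chen, Chen, Im and Wang [9, Theorem 1.7]). For some constant $K$ and all large $n$, the following holds. If $E_0$ is a set of at most $n^{0.12}$ edges of an $n$-vertex $K$-expander, pairwise at distance at least $3$, then some Hamilton cycle contains $E_0$.

**Theorem C** (Benjamini, Gurel-Gurevich and Peled [10]; see also [11]). If $n$ bits of mean $p$ are $2s$-wise independent, they are all zero with probability at most $(1-p)^n/\Pr[\operatorname{Bin}(n,p)\le s]$.

**Lemma 8.** Suppose $\alpha(G)=o(\min\{\lambda,d\})$. For fixed $K\ge2$ and large $N$, every induced subgraph of $G$ with $n\ge N/2$ vertices and minimum degree at least $\lambda$ is a $K$-expander.

*Proof.* If no edge joins the disjoint sets $X,Y$, then $|X||Y|\le\alpha^2/p^2=o(N^2)$. This gives the second condition.

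Suppose a nonempty $X$ violates the first condition. Let $X^+$ consist of $X$ and its neighbours in the subgraph. At least $n/4$ vertices of the subgraph lie outside $X^+$, so $p|X|\le8\alpha^2/d$. But then
$$\lambda\le\frac{e(X,X^+)}{|X|}\le(K+1)p|X|+\sqrt{K+1}\,\alpha=O(\alpha),$$
a contradiction. ∎

**Lemma 9.** Let $X$ be a sum of $n$ bits of mean $p$ that are $2s$-wise independent, and let $\mu=np$. Suppose $p\to0$, $\mu\to\infty$, $s^2=o(n)$ and $\mu\ge(1+\gamma)s$ for a fixed $\gamma>0$. If $0\le\lambda=o(\mu)$, then
$$\Pr[X\le\lambda]\le(1+o(1))^s\,s!/\mu^s.$$

*Proof.* Call the bits $\xi_i$, and put $f(X)=\sum_{|T|=s}\prod_{i\in T}(p-\xi_i)$. This is the degree-$s$ Krawtchouk polynomial for $\operatorname{Bin}(n,p)$. We have
$$f(0)=\binom nsp^s=(1+o(1))\frac{\mu^s}{s!},\qquad\mathbb Ef(X)^2=\binom ns\big(p(1-p)\big)^s\le f(0).$$
By the three-term recurrence, the zeros of $f$ are the eigenvalues of a symmetric tridiagonal matrix. Its diagonal entries are $\mu+j(1-2p)$ for $0\le j<s$. Its off-diagonal entries are $\sqrt{j(n-j+1)p(1-p)}\le\sqrt{j\mu}$ for $1\le j<s$.

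By Gershgorin's theorem, every zero is at least
$$z=(\sqrt\mu-\sqrt s)^2-1-2ps=\Omega(\mu).$$
Hence $f(x)\ge f(0)(1-\lambda/z)^s$ for $0\le x\le\lambda$. Apply Markov's inequality to $f(X)^2$. ∎

Keeping each edge of a $(k,p)$-graph independently with probability $p'/p$ gives a $(k,p')$-graph. We call this *thinning*.

### 6.2 The positive half of Theorem 3

By thinning, assume $d=(1+\eta)d^*$ in (a), and $1\ll d/d^*\le\log N$ in (b). Then $p\to0$. Note that $d^*\ge\log N\ge s$. In both cases,
$$N^{1/(2s)}\sqrt{d+s}=O\big(\sqrt{dd^*/s}\big)=o(d).$$
By Theorem 1(a), we can choose $\lambda=o(d)$ with $\alpha=o(\lambda)$ whp.

By Lemma 9 and $s!\le\mathrm e\sqrt s\,(s/\mathrm e)^s$, the expected number of vertices of degree at most $\lambda$ is at most
$$\mathrm e\sqrt s\,\big((1+o(1))d^*/d\big)^s\to0.$$
Lemma 8 and Theorem A give Hamiltonicity, which implies the other two properties. ∎

### 6.3 Proof of Theorem 4

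Let $j=1$ for the first assertion and $j=2$ for the second. By thinning, assume
$$d=\log N+(j-1)\log\log N+\omega,\qquad1\ll\omega\le\log\log N.$$
Put $s=\lfloor\log N\rfloor-2$. After conditioning on the presence of at most four edges, the other edges are still $2s$-wise independent.

Let $\lambda=\log^{2/3}N$, and call a vertex *small* if its degree is at most $\lambda$. By Theorem 1(a), whp $\alpha=O(\sqrt{\log N})=o(\lambda)$. The following three statements also hold whp.

1. *The minimum degree is at least $j$.* Since $s=d-o(\sqrt d)$, the denominator in Theorem C tends to $1/2$ for $n=N-1$ and $n=N-2$. So a vertex has degree zero with probability $O(\mathrm e^{-d})$. Conditioning on its one edge, it has degree one with probability $O(d\mathrm e^{-d})$. Take a union bound.

2. *There are at most $N^{0.1}$ small vertices.* Apply Lemma 9 with $\lfloor0.9\log N\rfloor$ in place of $s$. A vertex is small with probability at most $N^{-0.9\log(\mathrm e/0.9)+o(1)}\le N^{-0.99}$. Use Markov's inequality.

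3. *Distinct small vertices are at distance at least $5$.* Condition on a given path of length $\ell\le4$. The number of edges from its two ends to vertices off the path has mean $(2+o(1))\log N$. By Lemma 9, this number is at most $2\lambda$ with probability at most $N^{-1-\log2+o(1)}$. The expected number of paths is at most $Nd^\ell$, so a union bound applies.

Delete the small vertices. Each remaining vertex loses at most one neighbour. By Lemma 8, the remaining graph $G'$ is a $K$-expander for any fixed $K$, and so is connected. Every small vertex has a neighbour in $G'$, so $G$ is connected.

For a perfect matching, match each small vertex to one of its neighbours. By statement 3, these pairs are disjoint, and deleting them costs every remaining vertex at most two neighbours. What remains is Hamiltonian by Lemma 8 and Theorem A. For even $N$ it has even order, and hence a perfect matching.

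For Hamiltonicity we use the reduction from [9]. For each small vertex $v$, choose two neighbours $a_v,b_v$ and add the edge $a_vb_v$ to $G'$. Adding edges preserves expansion. By statement 3, the edges $a_vb_v$ are pairwise at distance at least $3$ in the new graph, since a shortest path between a closest pair of them uses only edges of $G$. Theorem B gives a Hamilton cycle through all of them. Replacing each $a_vb_v$ by the path $a_vvb_v$ gives a Hamilton cycle of $G$. ∎

## 7. Thresholds: the negative results

### 7.1 Bits that are often all zero

Peled, Yadin and Yehudayoff [11] give the estimate we need when $k=o(n)$. Their bound loses a factor $\mathrm e^{\Theta(k)}$ when $k=\Theta(n)$, so that range needs a separate argument.

**Lemma 10.** Fix $0<q\le1/2$ and $0<\gamma<1$. Let $n\to\infty$, let $2\le k\le2(1-\gamma)nq$, and put $\nu=nq/(1-q)$. There are $n$ bits of mean $q$ that are $k$-wise independent and are all zero with probability at least
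$$\rho\,\big(r/(\mathrm e\nu)\big)^r.$$
Here $\rho=\Omega(1)$ for fixed $k$, and $\rho=\mathrm e^{-o(k)}$ if $k\to\infty$.

*Proof.* We use the bound $\sum_{j\le t}y^j/j!\le(\mathrm ey/t)^t$, valid for $t\le y$.

**Suppose $n>k^2$.** Let $M(n,k)$ be the largest possible probability of all zeros, and put $n'=nq(1-q)-1$. Theorem 1.1 of [11] states that, for even $k\le c_1n'$,
$$M(n,k)\ge\frac{c_3}{k}\exp\Big(-\frac{c_2k}{V(n'/k)}\Big)\Big(\sum_{j\le r}\binom nj\Big(\frac q{1-q}\Big)^j\Big)^{-1}.$$
Here the $c_i$ are absolute positive constants and $V(a)=\exp\sqrt{\log a\log\log a}$. For odd $k$, one has $M(n,k)=(1-q)M(n-1,k-1)$ [10, 11]. Since $n'/k\to\infty$, the claim follows.

**Suppose $n\le k^2$.** Let $w$ be the mass function of $\operatorname{Bin}(n,q)$, and let $P$ be a real polynomial of degree at most $k$. On $\{0,1\}^{2n}$ with the product measure of mean $q$, define $f(z)=P(|z|/2)$, where $|z|$ is the number of ones. Norms below are $L^2$ norms for this measure.

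Expand $f$ in the orthonormal Fourier basis. Cauchy–Schwarz gives
$$P(0)^2\le\|f\|^2\sum_{j\le k}\binom{2n}j\Big(\frac q{1-q}\Big)^j\le\|f\|^2(2\mathrm e\nu/k)^k.\tag{4}$$

Write $f=f_0+f_1$, where $f_0$ is supported on even $|z|$ and $f_1$ on odd $|z|$. Consider the Dirichlet form
$$\mathcal E(g)=\sum_i\mathbb E\operatorname{Var}_i g=\sum_T|T|\,\hat g(T)^2.$$
Its square root is a seminorm, and $\mathcal E(f)\le k\|f\|^2$. A function $g$ supported on one parity class vanishes at one end of every edge of the cube. Hence $2nq\|g\|^2\le\mathcal E(g)\le2n\|g\|^2$. It follows that
$$\sqrt k\,\|f\|\ge\sqrt{2nq}\,\|f_1\|-\sqrt{2n}\,\|f_0\|\ge\sqrt{2nq}\,\|f\|-2\sqrt{2n}\,\|f_0\|.$$
The hypothesis on $k$ now gives $\|f\|=O(\|f_0\|)$.

Vandermonde's identity and log-concavity give $\binom{2n}{2x}\le(n+1)\binom nx^2$. So
$$\|f_0\|^2\le(n+1)\sum_xw(x)^2P(x)^2\le(n+1)\Big(\sum_xw(x)|P(x)|\Big)^2.$$
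Together with (4), this shows that $\kappa|P(0)|\le\sum_xw(x)|P(x)|$ for every such $P$, where
$$\kappa=\Omega\big(n^{-1/2}(k/(2\mathrm e\nu))^{k/2}\big)\ge k^{-O(1)}\big(r/(\mathrm e\nu)\big)^r.$$

By Hahn–Banach there is a function $g$ with $|g|\le1$ and $\sum_xw(x)g(x)P(x)=\kappa P(0)$ for all such $P$. The nonnegative measure $w(1-g)+\kappa\delta_0$ therefore has the same moments as $w$ in degrees $0,\dots,k$.

Draw the number of ones from this measure, and place them uniformly among the $n$ positions. Any $t\le k$ given bits are all one with probability $q^t$, so the bits are $k$-wise independent. They are all zero with probability at least $\kappa$. ∎

### 7.2 The negative half of Theorem 3

Thinning preserves isolated vertices. So assume $d=(1-\eta)d^*$ in (a), and $1\ll d^*/d\le\log N$ in (b). Then $d\to\infty$ and $p\to0$. Put $q=\eta/10$ in (a), and $q=1/10$ in (b).

If $d\le(1-q)\log N$, then $G(N,p)$ already has an isolated vertex whp. This covers the case $r>\lfloor\log N\rfloor$, in which $d^*\sim\log N$. We may therefore assume $s=r\le\log N$ and $d>(1-q)\log N$.

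Let $n=\lceil(1+2q)d/q\rceil$. Then $nq\ge(1+q/2)\log N$, so Lemma 10 applies with $\gamma=q/4$. Also $\nu\le(1+5q)d$. The all-zero probability $\kappa$ supplied by the lemma satisfies
$$N\kappa\ge\rho\Big(\frac{d^*}{(1+5q)d}\Big)^r\to\infty.\tag{5}$$

Fix a set $S$ of $\lfloor q^2N\rfloor$ vertices, and construct $G$ in three steps.

1. Form a host graph by including each pair $e$ independently with probability $p/q^{|e\cap S|}$.
2. Independently for each $v\in S$, assign $k$-wise independent bits of mean $q$ to the host edges at $v$. If there are at most $n$ such edges, use a subset of the bits from Lemma 10. Otherwise use independent bits.
3. Keep a host edge $e$ if all of its $|e\cap S|$ bits equal one.

Given the host, a set $H$ of at most $k$ host edges is kept with probability $\prod_{e\in H}q^{|e\cap S|}$. Hence $\Pr[H\subseteq G]=p^{|H|}$ whenever $|H|\le k$, and $G$ is a $(k,p)$-graph.

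The host degree of a vertex of $S$ has mean, and hence variance, at most $(1+q)d/q$. So it exceeds $n$ with probability $o(1)$. Whp at least half of the vertices of $S$ have host degree at most $n$.

Given the host, each of these vertices independently has all its bits equal to zero with probability at least $\kappa$, and is then isolated. By (5), $G$ has an isolated vertex whp. ∎

## 8. What remains open

Two gaps remain in Theorem 1. One is the factor $\sqrt{\log N}$ between (a) and (c). The other is the correct constant in the exponent of (b) for sparse graphs. Neither affects Corollary 2 or Theorems 3 and 4.
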